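\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\oplus}
\newcommand{\dm}{\mathbin{\dot{-}}}
\newcommand{\seq}{\subseteq}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Seg}{Seg}
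\DeclareMathOperator{\arch}{arch}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\bdd}{bdd}

\begin{document}

\title{Quantifiers and hyperimaginaries in generalized Urysohn spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a countable set of distances in a distance magma, and suppose that the Urysohn space over $S$ exists. Conant characterized quantifier elimination for this space when $S$ is a monoid. We describe its definable sets with no assumption on $S$. The definable initial segments of $S$ form a monoid $\cD$, and naming them turns the theory into that of the Urysohn space over $\cD$, which eliminates quantifiers. We then determine the sets definable with each number of quantifier alternations. The number of alternations required can be any of $0,1,2,\ldots,\infty$, already for metric spaces with rational distances. Finally, we classify hyperimaginaries up to interboundedness and give a necessary and sufficient condition for their elimination. The known obstruction, which comes from idempotent distances, characterizes elimination of finitary hyperimaginaries. A Cantor set of rational distances shows that it does not characterize elimination of all hyperimaginaries.
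\end{abstract}

This paper is about the first-order theories of countable homogeneous metric spaces that are universal for their set of distances. Conant \cite{Co1} developed a framework for these spaces, and determined when they eliminate quantifiers under the assumption that the distances form a monoid. This left two kinds of spaces without a description of their definable sets: those whose distances do not form a monoid, and those which fail his criterion. The classification theory in the sequel \cite{Co2} excludes both kinds. Our goal is to remove the two restrictions. We begin by recalling the setting.

\begin{definition}$~$
\begin{enumerate}
\item A \textbf{distance magma} is a structure $\cR=(R,\p,\leq,0)$ in which $\leq$ is a total order with least element $0$, and $\p$ is a commutative operation, monotone in each variable, with identity $0$. It is a \textbf{distance monoid} if $\p$ is associative.
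\item An \textbf{$\cR$-triangle} is a triple from $R$ in which each entry is at most the sum of the other two. \textbf{$\cR$-metric spaces} are defined by the usual axioms, with $\p$ in place of addition.
\item A set $S\seq R$ satisfies the \textbf{four-values condition} if, whenever $(s,u_1,u_2)$ and $(s,v_1,v_2)$ are $\cR$-triangles in $S$, there is $t\in S$ for which $(t,u_1,v_1)$ and $(t,u_2,v_2)$ are $\cR$-triangles.
\end{enumerate}
\end{definition}

Suppose $S\seq R$ is countable and contains $0$. The \emph{Urysohn space} $\cU^S_\cR$ is the countable ultrahomogeneous $\cR$-metric space with distances in $S$ into which every finite space with distances in $S$ embeds. It exists exactly when $S$ satisfies the four-values condition (\cite{DLPS} for real distances, and \cite[Section 5]{Co1} in general). We write $\cU_\cR$ when $S=R$. For $0\in F\seq S$, the language $\cL_F$ has a binary relation $d(x,y)\leq s$ for each $s\in F$. The main case is $F=S$, but the other reducts require no extra work. ``Definable'' always means definable without parameters.

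The quantifier elimination theorem of \cite[Theorem 6.10]{Co1} says that, for a countable distance monoid $\cR$, the $\cL_R$-theory of $\cU_\cR$ eliminates quantifiers if and only if each translation $x\mapsto x\p s$, for $s\in R$, is continuous on a certain completion $\cR^*$. Such an $\cR$ is called a \emph{Urysohn monoid}. The theorem also covers \emph{sum-complete} sets $S$, in which $\{t\in S:t\leq r\p s\}$ has a greatest element for all $r,s\in S$. To go further, we add and subtract initial segments instead of distances.

\begin{definition}\label{def:seg}
Fix $0\in F\seq S\seq R$.
\begin{enumerate}
\item A \textbf{segment} is a nonempty downward closed subset of $S$. Segments of the form $[s]=\{t\in S:t\leq s\}$, with $s\in S$, are \textbf{principal}. Given segments $I,J,K$, set
\[
I+J=\{t\in S:t\leq r\p s\text{ for some }r\in I,~s\in J\},\qquad K\dm J=\{t\in S:[t]+J\seq K\}.
\]
\item Let $\Sigma_0=\Pi_0=\{[s]:s\in F\}\cup\{S\}$. Let $\Sigma_{n+1}$ consist of the finite sums of members of $\Sigma_n\cup\Pi_n$, and let
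\[
\Pi_{n+1}=\{K\dm J:K\in\Sigma_n\cup\Pi_n,~J\in\Sigma_{n+1},~J\seq K\}.
\]
\item Let $\cD=\bigcup_n\Sigma_n$, with the operation $+$ and the order $\seq$.
\end{enumerate}
\end{definition}

In the three theorems below, $\cR$ is any distance magma, $S\neq\{0\}$ is any countable set for which $\cU^S_\cR$ exists, $0\in F\seq S$, and $T=\Th_{\cL_F}(\cU^S_\cR)$.

\begin{alphatheorem}\label{thmA}$~$
\begin{enumerate}[$(a)$]
\item For a segment $I$, the relation $d(x,y)\in I$ is definable if and only if $I\in\cD$.
\item $\cD$ is a Urysohn monoid, and the expansion of $T$ by these relations is $\Th(\cU_\cD)$. In particular, the expansion eliminates quantifiers.
\item $T$ itself eliminates quantifiers if and only if $[r]+[s]$ and $[s]\dm[r]$ belong to $\Sigma_0$ for all $r\leq s$ in $F$.
\end{enumerate}
\end{alphatheorem}

So, up to a definitional expansion, every one of these theories comes from a Urysohn monoid. As a result, the classification in \cite{Co2} holds for all generalized Urysohn spaces (Corollary \ref{cor:class}).

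The next theorem measures how far $T$ is from eliminating quantifiers. An $\exists_n$-formula is a prenex formula with at most $n$ alternating blocks of quantifiers, the first being existential if there are exactly $n$. The \textbf{alternation depth} of $T$ is the least $n$ such that every formula is equivalent to an $\exists_n$-formula, or $\infty$ if there is none. Thus depth $0$ is quantifier elimination, and depth at most $1$ is model completeness.

\begin{alphatheorem}\label{thmB}$~$
\begin{enumerate}[$(a)$]
\item A relation is $\exists_n$-definable if and only if it is a positive Boolean combination of conditions $d(x_i,x_j)\in J$, with $J\in\Sigma_n$, and $d(x_i,x_j)\notin I$, with $I\in\Pi_n$.
\item For $n\geq1$, $T$ has alternation depth at most $n$ if and only if $\Sigma_n=\Pi_n$.
\item Each of $0,1,2,\ldots,\infty$ is the alternation depth of a classical Urysohn space with $F=S\seq\Q^{\geq0}$. Sum-complete sets $S=F$ realize every value except $1$, and never realize $1$.
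\end{enumerate}
\end{alphatheorem}

We then turn to hyperimaginaries. Casanovas and Wagner \cite{CaWa} showed that the class of a point modulo infinitesimal distance cannot be eliminated in the rational Urysohn sphere (see \cite[Section 7]{Co1} for this reading of their example). Conant \cite[Section 7]{Co2} generalized their argument, using idempotents of the completed monoid, and obtained necessary conditions for elimination of hyperimaginaries. Condition (I) below expresses this obstruction. We show that there is exactly one more. Call a family $(\alpha_\sigma)_{\sigma\in2^{<\omega}}$ in $\cD^*$ a \textbf{subdivision} if $\alpha_\sigma=\alpha_{\sigma0}+\alpha_{\sigma1}$ for all $\sigma$.

\begin{alphatheorem}\label{thmC}
Consider the following conditions.
\begin{enumerate}[\hspace{10pt}\upshape(I)]
\item Every idempotent of $\cD^*$ is the infimum of the idempotents of $\cD$ above it.
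\item Every subdivision in $\cD^*$ satisfies $\alpha_\emptyset+\inf_\sigma\alpha_\sigma=\alpha_\emptyset$.
\end{enumerate}
Then $T$ eliminates finitary hyperimaginaries if and only if \textnormal{(I)} holds, and $T$ eliminates all hyperimaginaries if and only if \textnormal{(I)} and \textnormal{(II)} hold. There is a set $F=S\seq\Q^{\geq0}$ for which \textnormal{(I)} holds and \textnormal{(II)} fails.
\end{alphatheorem}

The closest work to Theorem \ref{thmA}, besides \cite{Co1}, is a recent preprint of Khanaki \cite[Theorem 3.3 and Corollary 3.4]{Kh} on generic \emph{directed acyclic} spaces over a distance monoid. He uses the same two operations on initial segments, allows the same reducts, and proves for those structures the analogs of parts $(a)$ and $(c)$ and of quantifier elimination in the expansion. His results do not apply to symmetric metrics, or to distance sets which are not monoids. In the proof of Theorem \ref{thmC}, the idea of finding a greatest idempotent in a compact semigroup of distance matrices comes from Uspenskij's work \cite{Us} on the isometry group of the Urysohn sphere. The use of a densely ordered tuple to produce a hyperimaginary is similar to Adler's argument \cite{Ad} that strict orders prevent elimination.

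The paper is arranged as follows. Section \ref{sec:seg} decides when a point can be found at prescribed ranges of distances from a finite set. Section \ref{sec:QE} proves Theorem \ref{thmA} and the first two parts of Theorem \ref{thmB}. Section \ref{sec:HI} treats hyperimaginaries. The examples needed for Theorems \ref{thmB} and \ref{thmC} are in Section \ref{sec:ex}.

\section{Addition of Segments}\label{sec:seg}

Fix a distance magma $\cR$ and a countable set $S\seq R$ containing $0$. The set $\Seg(S)$ of segments, with $+$ and $\seq$, is a distance magma with identity $[0]$ and greatest element $S$. Addition distributes over nonempty unions, and so
\begin{equation}\label{eq:adj}
I+J\seq K\quad\Longleftrightarrow\quad I\seq K\dm J.
\end{equation}
The set $K\dm J$ is a segment if $J\seq K$, and is empty otherwise. We also set $\emptyset\dm J=\emptyset$.

It is convenient to allow \emph{pseudometrics}, in which distinct points may be at distance $0$. Identifying such points gives a metric space. Hence, when $\cU=\cU^S_\cR$ exists, any one-point pseudometric extension of a finite tuple from $\cU$, with distances in $S$, is realized in $\cU$. We call this the \emph{extension property}.

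Our first result extends \cite[Theorem 5]{Sa} and \cite[Proposition 5.7]{Co1} to sets which are not sum-complete.

\begin{proposition}\label{prop:assoc}
$S$ satisfies the four-values condition if and only if $\Seg(S)$ is a distance monoid. In this case, for all segments $I,J$,
\begin{equation}\label{eq:comp}
\cU\models d(x,y)\in I+J\leftrightarrow\exists z\,(d(x,z)\in I\wedge d(z,y)\in J).
\end{equation}
\end{proposition}
\begin{proof}
Assume the four-values condition. The implication from right to left in \eqref{eq:comp} is the triangle inequality. For the other, suppose $t=d(x,y)\leq r\p s$, with $r\in I$ and $s\in J$. Then $(t,\min\{r,t\},\min\{s,t\})$ is an $\cR$-triangle, and the extension property gives $z$. Composition of relations is associative and every element of $S$ is a distance in $\cU$, so $+$ is associative.

Conversely, assume $+$ is associative, and let $(s,u_1,u_2)$ and $(s,v_1,v_2)$ be $\cR$-triangles in $S$. By symmetry, we may suppose $u_1$ is the largest of $u_1,u_2,v_1,v_2$. We have
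\[
u_1\in[s]+[u_2]\seq[v_1]+([v_2]+[u_2]),
\]
so $u_1\leq v_1\p t'$ for some $t'\in S$ with $t'\leq u_2\p v_2$. Let $t=\max\{\min\{t',u_1\},u_2,v_2\}$. Then $u_2,v_2\leq t\leq u_2\p v_2$ and $v_1,t\leq u_1\leq v_1\p t$. Thus $(t,u_1,v_1)$ and $(t,u_2,v_2)$ are $\cR$-triangles.
\end{proof}

\textbf{From now until the end of Section \ref{sec:HI}, we assume that $S\neq\{0\}$ satisfies the four-values condition, and we write $\cU$ for $\cU^S_\cR$.}

The next lemma rounds segment-valued distances down to elements of $S$. It is a mirror image of \cite[Lemma 4.6]{Co1}, which rounds up and needs sum-completeness.

\begin{lemma}\label{lem:round}
Let $\delta$ be a $\Seg(S)$-pseudometric on a finite set $A$, and fix $t_{xy}\in\delta(x,y)$ for $x,y\in A$. Then there is an $\cR$-pseudometric $d'$ on $A$ such that $t_{xy}\leq d'(x,y)\in\delta(x,y)$ for all $x,y\in A$.
\end{lemma}
\begin{proof}
List the values of $\delta$ as $D_1\supsetneq\ldots\supsetneq D_m=[0]$. We choose $s_l\in D_l$ for $l=1,\ldots,m$ in turn, while keeping a finite list of elements of $S$. At the start, the list consists of the $t_{xy}$.

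At stage $l$, choose $s_l\in D_l$ at least as large as every listed element that lies in $D_l$, and outside $D_{l+1}$ if $l<m$. Then, for each pair $(i,j)$ with $D_l\seq D_i+D_j$, pick $u\in D_i$ and $v\in D_j$ with $s_l\leq u\p v$, and add $u$ and $v$ to the list.

This gives $s_1>\ldots>s_m=0$. Suppose $D_l\seq D_i+D_j$. If $l\geq\min\{i,j\}$, then $s_l\leq\max\{s_i,s_j\}\leq s_i\p s_j$. Otherwise, the elements $u,v$ picked for $(i,j)$ at stage $l$ were listed before stages $i$ and $j$, and again $s_l\leq u\p v\leq s_i\p s_j$. So we may set $d'(x,y)=s_l$ when $\delta(x,y)=D_l$.
\end{proof}

We can now eliminate a single quantifier. The following takes the place of the extension axioms in \cite[Section 6]{Co1}.

\begin{proposition}\label{prop:ext}
Fix $a_1,\ldots,a_n\in\cU$, with $n\geq1$. For $i\leq n$, let $J_i$ be a segment, and let $I_i$ be a segment or empty. The following are equivalent.
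\begin{enumerate}[$(i)$]
\item There is $b\in\cU$ such that $d(a_i,b)\in J_i\setminus I_i$ for all $i$.
\item For all $i,j$ (possibly equal), $d(a_i,a_j)\in J_i+J_j$ and $d(a_i,a_j)\notin I_i\dm J_j$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $D_{ij}=[d(a_i,a_j)]$, and note that $D_{ik}\seq D_{ij}+D_{jk}$. Condition $(ii)$ says that $D_{ij}\seq J_i+J_j$ and $D_{ij}+J_j\not\seq I_i$ for all $i,j$.

$(i)\Rightarrow(ii)$: The triangle inequality gives $d(a_i,a_j)\in J_i+J_j$ and $d(a_i,b)\in D_{ij}+J_j$.

$(ii)\Rightarrow(i)$: Let $G_i$ be the smallest of the segments $D_{ij}+J_j$, for $j\leq n$. Then $G_i\seq J_i$ and $G_i\not\seq I_i$. Given $i$ and $k$, write $G_i=D_{ij}+J_j$ and $G_k=D_{kl}+J_l$. By associativity,
\[
G_i\seq D_{il}+J_l\seq D_{ik}+G_k\qquad\text{and}\qquad D_{ik}\seq D_{ij}+D_{jl}+D_{lk}\seq G_i+G_k.
\]
So $\delta(i,j)=D_{ij}$ and $\delta(i,*)=G_i$ define a $\Seg(S)$-pseudometric on $\{1,\ldots,n,*\}$. Apply Lemma \ref{lem:round} with $t_{ij}=d(a_i,a_j)$ and $t_{i*}\in G_i\setminus I_i$. The resulting pseudometric satisfies $d'(i,j)=d(a_i,a_j)$ and $d'(i,*)\in J_i\setminus I_i$. The extension property gives $b$.
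\end{proof}

Taking $n=2$, $(J_1,I_1)=(S,K)$, and $(J_2,I_2)=(J,\emptyset)$, we obtain, for all segments $J,K$,
\begin{equation}\label{eq:res}
\cU\models d(x,y)\notin K\dm J\leftrightarrow\exists z\,(d(x,z)\notin K\wedge d(y,z)\in J).
\end{equation}
Here the only other nontrivial requirement in $(ii)$ is $K\neq S$, and this follows from $d(x,y)\notin K\dm J$.

\section{Quantifier Elimination}\label{sec:QE}

Fix $0\in F\seq S$, and let $T=\Th_{\cL_F}(\cU)$. In the notation of Definition \ref{def:seg}, we have $\Sigma_n\cup\Pi_n\seq\Sigma_{n+1}\cap\Pi_{n+1}$. Hence $\cD$ is countable, and is the smallest family of segments that contains $\Sigma_0$ and is closed under $+$ and nonempty values of $\dm$.

\subsection{Definable sets}

\begin{definition}
A relation on $\cU$ of positive arity is \textbf{$n$-basic} if it is a positive Boolean combination of conditions $d(x_i,x_j)\in J$, with $J\in\Sigma_n$, and $d(x_i,x_j)\notin I$, with $I\in\Pi_n$.
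\end{definition}

\begin{theorem}\label{thm:levels}
A relation on $\cU$ is $\exists_n$-definable in $\cL_F$ if and only if it is $n$-basic.
\end{theorem}
\begin{proof}
We use induction on $n$. The case $n=0$ is the definition of $\cL_F$. Assume the result for $n$.

If $K\in\Sigma_n\cup\Pi_n$, then both $d(x,y)\in K$ and its negation are $\exists_{n+1}$-definable. By \eqref{eq:comp}, so is $d(x,y)\in J$ for $J\in\Sigma_{n+1}$. By \eqref{eq:res}, so is $d(x,y)\notin I$ for $I\in\Pi_{n+1}$. Thus $(n+1)$-basic relations are $\exists_{n+1}$-definable.

Conversely, an $\exists_{n+1}$-definable relation is a projection of the complement of an $n$-basic relation, and such a complement is $(n+1)$-basic. So it is enough to show that $(n+1)$-basic relations are closed under $\exists y$. We pass to disjunctive normal form and set aside the conditions not involving $y$. Conditions on $d(y,y)$ are simply true or false. As segments are totally ordered, what remains has the form
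\[
\exists y\bigwedge_i d(x_i,y)\in J_i\setminus I_i,\qquad\text{with }J_i\in\Sigma_{n+1}\text{ and }I_i\in\Pi_{n+1}\cup\{\emptyset\}.
\]
We apply Proposition \ref{prop:ext}. Clearly $J_i+J_j\in\Sigma_{n+1}$. If $I_i=K\dm J$, as in the definition of $\Pi_{n+1}$, then $I_i\dm J_j=K\dm(J+J_j)$ by \eqref{eq:adj}, and this is empty or in $\Pi_{n+1}$. Hence the relation is $(n+1)$-basic.
\end{proof}

\begin{corollary}\label{cor:depth}$~$
\begin{enumerate}[$(a)$]
\item For a segment $K$, the relation $d(x,y)\in K$ is $\exists_n$-definable if and only if $K\in\Sigma_n$. Its negation is $\exists_n$-definable if and only if $K\in\Pi_n$.
\item For $n\geq1$, $T$ has alternation depth at most $n$ if and only if $\Sigma_n=\Pi_n$.
\item $T$ eliminates quantifiers if and only if $[r]+[s]$ and $[s]\dm[r]$ belong to $\Sigma_0$ for all $r\leq s$ in $F$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part $(a)$. An $n$-basic binary relation says that $d(x,y)$ lies in a finite union of nonempty sets $J_k\setminus I_k$, with $J_k\in\Sigma_n$ and $I_k\in\Pi_n\cup\{\emptyset\}$. If this union is $K$, then $K$ is the largest $J_k$. If it is $S\setminus K$, then $K=S$ or $K$ is the smallest $I_k$. Now use Theorem \ref{thm:levels}.

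Part $(b)$. If $\Sigma_n=\Pi_n$, then the $\exists_n$-definable relations are closed under complement as well as projection, so they include all definable relations. If the depth is at most $n$, then $\Sigma_n=\cD=\Pi_n$ by part $(a)$.

Part $(c)$. By Theorem \ref{thm:levels} and part $(a)$, $T$ eliminates quantifiers if and only if $\cD=\Sigma_0$. A sum or nonempty difference involving $S$ is equal to $S$, so $\cD=\Sigma_0$ is equivalent to the stated condition.
\end{proof}

When the distances form a monoid, the continuity criterion of \cite{Co1} therefore takes a simple first-order form.

\begin{corollary}\label{cor:monoid}$~$
\begin{enumerate}[$(a)$]
\item A countable distance monoid $\cR$ is a Urysohn monoid if and only if $\{t\in R:t\p r\leq s\}$ has a greatest element for all $r\leq s$ in $R$.
\item If $F=S$ is sum-complete, then $T$ is model complete if and only if it eliminates quantifiers.
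\end{enumerate}
\end{corollary}
\begin{proof}
Part $(a)$. Here $[r]+[s]=[r\p s]$ and $[s]\dm[r]=\{t:t\p r\leq s\}$. If the latter set is all of $R$, then $s$ is its greatest element. So Corollary \ref{cor:depth}$(c)$ applies.

Part $(b)$. We have $\Sigma_1=\Sigma_0$, so model completeness gives $\cD=\Sigma_1=\Sigma_0$.
\end{proof}

\subsection{Reduction to Urysohn monoids}

Let $\cU^+$ be the $\cL_\cD$-structure on $\cU$ in which $d(x,y)\leq I$ is interpreted as $d(x,y)\in I$. By Theorem \ref{thm:levels}, this is a definitional expansion of the $\cL_F$-structure $\cU$. Together with Corollary \ref{cor:depth}, the next result completes the proof of Theorem \ref{thmA}.

\begin{theorem}\label{thm:transfer}
$\cD$ is a Urysohn monoid, and $\cU^+$ is elementarily equivalent to $\cU_\cD$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:assoc}, $\cD$ is a countable distance monoid. For $J\seq K$ in $\cD$, the greatest $I\in\cD$ with $I+J\seq K$ is $K\dm J$. So $\cD$ is a Urysohn monoid by Corollary \ref{cor:monoid}$(a)$.

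Consider the following $\cL_\cD$-axioms. First, the relations $d(x,y)\leq I$ are symmetric and increase with $I$, the relation $d(x,y)\leq[0]$ is equality, and $d(x,y)\leq S$ always holds. Second, for all $n\geq 1$, $J_1,\ldots,J_n\in\cD$, and $I_1,\ldots,I_n\in\cD\cup\{\emptyset\}$, we take the universal closure of
\[
\exists y\bigwedge_i\big(I_i<d(x_i,y)\leq J_i\big)\leftrightarrow\bigwedge_{i,j}\big(I_i\dm J_j<d(x_i,x_j)\leq J_i+J_j\big),
\]
where $\emptyset<d(x,y)$ is read as true.

These axioms hold in $\cU^+$ by Proposition \ref{prop:ext}. They hold in $\cU_\cD$ by the same proposition, applied to the distance set $\cD$ and its principal segments. Indeed, sums and differences of principal segments of $\cD$ are given by the operations $+$ and $\dm$ of $\cD$. The axioms eliminate quantifiers and decide every quantifier-free formula in one variable. So they axiomatize a complete theory.
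\end{proof}

Following \cite{Co2}, the \emph{archimedean complexity} $\arch(\cD)$ is the least $n$ such that $I_0+I_1+\ldots+I_n=I_1+\ldots+I_n$ whenever $I_0\seq\ldots\seq I_n$ in $\cD$. It is $\omega$ if there is no such $n$.

\begin{corollary}\label{cor:class}
$T$ does not have the finitary strong order property, and hence does not have the strict order property. It is stable if and only if $\arch(\cD)\leq1$, and simple if and only if $\arch(\cD)\leq2$. For $n\geq3$, it has $\mathrm{SOP}_n$ if and only if $\arch(\cD)\geq n$. When $F=S$, only principal segments are needed to compute $\arch(\cD)$.
\end{corollary}
\begin{proof}
The model-theoretic statements are proved in \cite[Theorems A, B, C]{Co2} for the Urysohn space over a Urysohn monoid, and they are unaffected by definitional expansions. For the last statement, let $I_0\seq\ldots\seq I_n$. Any element of $I_0+\ldots+I_n$ lies in some $[r_0]+\ldots+[r_n]$ with $r_i\in I_i$. Replacing $r_i$ by $\max\{r_0,\ldots,r_i\}$, we may assume $r_0\leq\ldots\leq r_n$. So the identity for principal segments implies the identity for all segments.
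\end{proof}

\section{Hyperimaginaries}\label{sec:HI}

By Theorem \ref{thm:transfer}, we may assume in this section that $T=\Th(\cU_\cD)$. We now write $r,s,\eps$ for elements of $\cD$, and $\leq$ for its order. The completion $\cD^*$ of \cite{Co1} consists of the nonempty upward closed subsets of $\cD$, ordered by reverse inclusion, with $r$ identified with $\{s:s\geq r\}$. The sum of two such sets is the upward closure of their sumset, and infima are unions. Thus $\cD^*$ is a completely ordered distance monoid extending $\cD$, and the following hold for $\alpha\in\cD^*$, $r\in\cD$, and nonempty $X,Y\seq\cD^*$:
\begin{gather}
\alpha=\inf\{s\in\cD:\alpha\leq s\},\qquad\inf X+\inf Y=\inf(X+Y);\label{eq:inf}\\
\text{if }\inf X\leq r,\text{ then }\beta\leq r\text{ for some }\beta\in X.\label{eq:att}
\end{gather}

Let $\U$ be a monster model of $T$. By \cite[Theorem A and Proposition 6.1]{Co1}, $\U$ is a $\cD^*$-metric space into which every small $\cD^*$-metric space embeds. By quantifier elimination, isometries between small subsets extend to automorphisms. The conditions $d(x,y)\leq\alpha$ and $d(x,y)\geq\alpha$ are type-definable.

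A \emph{hyperimaginary} is the class $a/E$ of a small tuple $a$ modulo an equivalence relation $E$ which is type-definable over $\emptyset$. It is \emph{finitary} if $a$ is finite, and \emph{eliminable} if it is interdefinable with a sequence of imaginaries. We use two standard facts (see \cite{BPW} and \cite[Chapter 18]{Ca}).

\begin{fact}\label{fact:EHI}$~$
\begin{enumerate}[$(a)$]
\item $a/E$ is eliminable if and only if $E$ agrees, on the realizations of the type of $a$, with an intersection of definable equivalence relations.
\item If $e$ is a hyperimaginary and $c$ is a sequence of imaginaries, with $e\in\dcl(c)$ and $c\in\bdd(e)$, then $e$ is eliminable.
\end{enumerate}
\end{fact}

In part $(b)$, each finite subtuple of $c$ has a finite orbit over $e$, and $e$ is interdefinable with the sequence of codes for these orbits.

\subsection{Kernels}

Let $(A,d)$ be a small nonempty $\cD^*$-metric space, and let $X_A$ be the set of isometric embeddings $a=(a_x)_{x\in A}$ of $A$ into $\U$. This is the set of realizations of a complete type. After deleting repeated coordinates, every hyperimaginary is represented by an equivalence relation on some $X_A$.

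A \emph{matrix} is a function $A\times A\to\cD^*$. We order matrices pointwise, write $N^t$ for the transpose of $N$, and define
\[
(M*N)(x,z)=\inf_{y\in A}\big(M(x,y)+N(y,z)\big).
\]
This product is monotone, and it is associative by \eqref{eq:inf}. For $a,b\in X_A$, let $N_{ab}(x,y)=d(a_x,b_y)$. This matrix determines the type of $(a,b)$. The triangle inequality gives
\begin{equation}\label{eq:mat}
N_{ac}\leq N_{ab}*N_{bc},\qquad d\leq N_{ab}*N_{ab}^t,\qquad d*N_{ab}=N_{ab}=N_{ab}*d.
\end{equation}

\begin{definition}
A \textbf{kernel} on $A$ is a symmetric matrix $M$ such that $d\leq M$ and $d*M=M=M*M$. Given a kernel $M$, define $E_M$ on $X_A$ by setting $aE_Mb$ if and only if $N_{ab}\leq M$.
\end{definition}

By \eqref{eq:mat}, $E_M$ is a type-definable equivalence relation. When $A$ is a point, a kernel is just an idempotent $\eta\in\cD^*$, and $E_M$ is the relation $d(x,y)\leq\eta$.

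\begin{lemma}\label{lem:amalg}$~$
\begin{enumerate}[$(a)$]
\item For $a,b,b',c'\in X_A$, there is $c\in X_A$ with $N_{bc}=N_{b'c'}$ and $N_{ac}=N_{ab}*N_{b'c'}$.
\item If $M$ is a kernel and $aE_Mb$, then there is $c\in X_A$ with $N_{ac}=N_{bc}=M$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case, it is enough to check that the prescribed distances form a pseudometric on three copies of $A$.

Part $(a)$. This is the free amalgam of the two pairs over the middle copy. Its triangle inequalities follow from those of the two pairs, together with \eqref{eq:inf}.

Part $(b)$. Triangles contained in $a\cup c$ or in $b\cup c$ are handled by $d\leq M*M$ and $M=d*M=M*d$. Let $N=N_{ab}$. For triangles with one vertex in each copy, we need $N\leq M*M$, $M\leq N*M$, and $M\leq N^t*M$. The first holds by assumption. Since $N^t\leq M$, we have
\[
N*M=N*M*M\geq N*N^t*M\geq d*M=M.
\]
The third follows by exchanging $a$ and $b$.
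\end{proof}

The next theorem classifies all hyperimaginaries up to interboundedness.

\begin{theorem}\label{thm:kernel}
Let $E$ be an equivalence relation on $X_A$, type-definable over $\emptyset$. Then the set $P=\{N_{ab}:aEb,~d\leq N_{ab}\}$ has a greatest element $M=M_E$, and $M$ is a kernel. Moreover, each $E$-class is a union of boundedly many $E_M$-classes.
\end{theorem}
\begin{proof}
Whether $aEb$ holds depends only on $N_{ab}$. The set $Q=\{N_{ab}:aEb\}$ contains $d$ and is closed under transposition. By Lemma \ref{lem:amalg}$(a)$, it is closed under $*$.

If $N,N'\in P$, then $N*N'\geq N*d=N$, and likewise $N*N'\geq N'$. So $P$ is directed. By compactness there are $a,b$ with $aEb$ and $N_{ab}\geq N$ for all $N\in P$. Then $M=N_{ab}$ is the greatest element of $P$. Both $M^t$ and $M*M$ lie in $P$, and $M*M\geq M$. Hence $M^t=M=M*M$. By \eqref{eq:mat}, $M$ is a kernel.

Suppose $aE_Mb$, and take $c$ as in Lemma \ref{lem:amalg}$(b)$. Since $M\in Q$, we have $aEc$ and $bEc$, and so $aEb$. Thus $E_M$ refines $E$.

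Finally, suppose some $E$-class contains unboundedly many $E_M$-classes. By the Erd\H{o}s--Rado theorem, there is an indiscernible sequence $(a^i)_{i<\omega}$ whose terms are $E$-equivalent but pairwise $E_M$-inequivalent. Let $N$ be the common value of $N_{a^ia^j}$ for $i<j$. Then $N*N^t\in Q$, and so $N*N^t\in P$ by \eqref{eq:mat}. Therefore
\[
N=N_{a^0a^1}\leq N_{a^0a^2}*N_{a^2a^1}=N*N^t\leq M,
\]
which is a contradiction.
\end{proof}

On a finite space, a kernel is determined by the idempotents on its diagonal.

\begin{lemma}\label{lem:finite}
Let $M$ be a kernel on a finite space $A$, and fix $x,y\in A$. Then there is $z\in A$ such that $M(z,z)$ is idempotent and
\begin{equation}\label{eq:through}
M(x,z)+M(z,z)+M(z,y)\leq M(x,y).
\end{equation}
\end{lemma}
\begin{proof}
Fix $u,v\in A$. Since $M$ equals each of its powers and $A$ is finite, there are arbitrarily long sequences $u=z_0,\ldots,z_n=v$ with $\sum_{i<n}M(z_i,z_{i+1})=M(u,v)$. In a long enough sequence, some $w$ occurs three times among $z_1,\ldots,z_{n-1}$. As $M$ satisfies the triangle inequality,
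\begin{equation}\label{eq:thrice}
M(u,w)+2M(w,w)+M(w,v)\leq M(u,v).
\end{equation}

Taking $(u,v)=(x,y)$ shows that some $z$ satisfies \eqref{eq:through}. Choose such a $z$ with $M(z,z)$ least, and let $w$ satisfy \eqref{eq:thrice} for $u=v=z$. Then
\[
M(x,w)+M(w,w)+M(w,y)\leq M(x,z)+\big(M(z,w)+M(w,w)+M(w,z)\big)+M(z,y)\leq M(x,y).
\]
So $w$ also satisfies \eqref{eq:through}, and $M(z,z)\leq M(w,w)$. By \eqref{eq:thrice}, $2M(z,z)\leq2M(w,w)\leq M(z,z)$.
\end{proof}

\subsection{Elimination}

\begin{definition}
A kernel $M$ on $A$ is \textbf{regular} if, whenever $M(x,y)\leq r\in\cD$, there are $z\in A$ and an idempotent $\eps\in\cD$ such that $M(z,z)\leq\eps$ and $d(x,z)+\eps+d(z,y)\leq r$.
\end{definition}

\begin{lemma}\label{lem:regular}
Let $M$ be a kernel on $A$.
\begin{enumerate}[$(a)$]
\item If $M$ is regular, then $E_M$ is an intersection of definable equivalence relations on $X_A$.
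\item If \textnormal{(I)} holds and $A$ is finite, then $M$ is regular.
\item If \textnormal{(I)} holds, then the converse of $(a)$ holds for every $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$. Consider the definable equivalence relations $d(a_z,b_z)\leq\eps$, where $z\in A$ and $\eps\in\cD$ is an idempotent with $M(z,z)\leq\eps$. Each contains $E_M$. Suppose $(a,b)$ satisfies all of them. If $M(x,y)\leq r$, then regularity gives $z$ and $\eps$ with $d(a_x,b_y)\leq d(x,z)+\eps+d(z,y)\leq r$. So $N_{ab}\leq M$ by \eqref{eq:inf}.

Part $(b)$. Suppose $M(x,y)\leq r$, and take $z$ from Lemma \ref{lem:finite}. Then $d(x,z)+M(z,z)+d(z,y)\leq r$. By (I), \eqref{eq:inf}, and \eqref{eq:att}, this remains true when $M(z,z)$ is replaced by a suitable idempotent $\eps\geq M(z,z)$ in $\cD$.

Part $(c)$. Suppose $E_M$ is such an intersection, and $M(x,y)\leq r$. By compactness, there is a definable equivalence relation $E$ which contains $E_M$ and implies $d(a_x,b_y)\leq r$ on $X_A$. It involves only the coordinates in some finite $B\seq A$, and we may assume $x,y\in B$. Every element of $X_B$ extends to an element of $X_A$. So $E$ induces an equivalence relation $E'$ on $X_B$, which also implies $d(a_x,b_y)\leq r$.

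Let $M'=M_{E'}$, so that $M'(x,y)\leq r$. By Lemma \ref{lem:amalg}$(b)$, $M$ is the matrix of some pair. This pair is $E_M$-equivalent, so its restriction to $B$ is $E'$-equivalent. Hence $M|_{B\times B}\leq M'$. By part $(b)$, $M'$ is regular, and its witnesses $z,\eps$ for $(x,y,r)$ also work for $M$.
\end{proof}

We can now prove the equivalences in Theorem \ref{thmC}.

\begin{theorem}\label{thm:EHI}$~$
\begin{enumerate}[$(a)$]
\item $T$ eliminates finitary hyperimaginaries if and only if \textnormal{(I)} holds.
\item $T$ eliminates hyperimaginaries if and only if \textnormal{(I)} and \textnormal{(II)} hold.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:kernel}, Lemma \ref{lem:regular}$(a)$, and Fact \ref{fact:EHI}, a hyperimaginary $a/E$ is eliminable whenever $M_E$ is regular.

Part $(a)$. If (I) holds, we are done by Lemma \ref{lem:regular}$(b)$. The converse is in essence the argument of \cite{CaWa} and \cite[Section 7]{Co2}. Assume finitary elimination, and fix an idempotent $\eta\in\cD^*$ and $r\in\cD$ with $\eta\leq r$. There is a unique $1$-type. So, by Fact \ref{fact:EHI}$(a)$ and compactness, some definable equivalence relation $E$ on $\U$ lies between $d(x,y)\leq\eta$ and $d(x,y)\leq r$. Apply Theorem \ref{thm:kernel} with $A$ a point. It shows that $E$ is the relation $d(x,y)\leq\eps$ for some idempotent $\eps\in\cD^*$, and clearly $\eta\leq\eps\leq r$. Since $E$ is definable, compactness and \eqref{eq:inf} give $\eps\in\cD$. This proves (I).

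Part $(b)$. Assume (I) and (II). We show that every kernel $M$ is regular. Suppose $M(x,y)\leq r\in\cD$. For $\sigma\in2^{<\omega}$, we choose $x_\sigma,y_\sigma\in A$ and $r_\sigma\in\cD$ with $M(x_\sigma,y_\sigma)\leq r_\sigma$, starting from $(x_\emptyset,y_\emptyset,r_\emptyset)=(x,y,r)$. Given the data for $\sigma$, we use $M=M*M$, \eqref{eq:inf}, and \eqref{eq:att} to find $w\in A$ and $r_{\sigma0},r_{\sigma1}\in\cD$ such that
\[
M(x_\sigma,w)\leq r_{\sigma0},\qquad M(w,y_\sigma)\leq r_{\sigma1},\qquad r_{\sigma0}+r_{\sigma1}\leq r_\sigma.
\]
Set $(x_{\sigma0},y_{\sigma0})=(x_\sigma,w)$ and $(x_{\sigma1},y_{\sigma1})=(w,y_\sigma)$. Now define
\[
\alpha_\sigma=\inf_{n<\omega}\sum_{\tau\in2^n}r_{\sigma\tau}.
\]
The sums are nonincreasing in $n$, so $(\alpha_\sigma)$ is a subdivision by \eqref{eq:inf}. We have $\alpha_\emptyset\leq r$, and $M(x_\sigma,y_\sigma)\leq\alpha_\sigma$ by the triangle inequality for $M$.

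Let $\eta=\inf_\sigma\alpha_\sigma$. Then $2\eta\leq\alpha_{\sigma0}+\alpha_{\sigma1}=\alpha_\sigma$ for every $\sigma$, so $\eta$ is idempotent. By (II), $\alpha_\emptyset+\eta\leq r$. By (I), \eqref{eq:inf}, and \eqref{eq:att}, there is an idempotent $\eps\in\cD$ with $\eta\leq\eps$ and $\alpha_\emptyset+\eps\leq r$. By \eqref{eq:att} again, $\alpha_\sigma\leq\eps$ for some $\sigma$.

Let $z=x_\sigma$. Then $M(z,z)\leq2M(x_\sigma,y_\sigma)\leq\eps$. The pairs $(x_\tau,y_\tau)$ with $|\tau|=|\sigma|$ form a path from $x$ to $y$ through $z$, and so
\[
d(x,z)+\eps+d(z,y)\leq\eps+\sum_{|\tau|=|\sigma|}\alpha_\tau=\eps+\alpha_\emptyset\leq r.
\]
Thus $M$ is regular.

Conversely, assume $T$ eliminates hyperimaginaries. Then (I) holds by part $(a)$, and so every kernel is regular by Fact \ref{fact:EHI}$(a)$ and Lemma \ref{lem:regular}$(c)$. Fix a subdivision $(\alpha_\sigma)$, and let $\eta=\inf_\sigma\alpha_\sigma$. To prove (II), we may assume $\eta>0$.

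Let $A$ be the set of dyadic rationals in $[0,1]$, and index the dyadic intervals by $2^{<\omega}$ in the usual way. For $p<q$ in $A$, partition $[p,q]$ into dyadic intervals, and let $d(p,q)=d(q,p)$ be the sum of the corresponding $\alpha_\sigma$. This does not depend on the partition. Put $d(p,p)=0$. Then $d(p,q)=d(p,w)+d(w,q)$ whenever $p\leq w\leq q$, so $d$ is a $\cD^*$-metric. Define
\[
M(p,q)=d(p,q)\text{ for }p\neq q,\qquad M(p,p)=\inf_{q\neq p}2d(p,q).
\]

We check that $M$ is a kernel. It is symmetric, and $d\leq M$. Hence $d*M$ and $M*M$ are at least $d*d=d$. For $p\neq q$, a point strictly between $p$ and $q$ shows that both products take the value $d(p,q)$ at $(p,q)$. At $(p,p)$, each product is the infimum of the terms $2d(p,q)$, for $q\neq p$, and one further term, which is $M(p,p)$ or $2M(p,p)$. So both are equal to $M(p,p)$.

Now fix $r\in\cD$ with $M(0,1)=\alpha_\emptyset\leq r$. Regularity gives $z\in A$ and $\eps\geq M(z,z)\geq\eta$ such that
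\[
\alpha_\emptyset+\eta\leq d(0,z)+\eps+d(z,1)\leq r.
\]
Since $r$ was arbitrary, $\alpha_\emptyset+\eta=\alpha_\emptyset$.
\end{proof}

\begin{corollary}
If $T$ is $\mathrm{NSOP}_n$ for some $n\geq3$, and in particular if $T$ is simple, then $T$ eliminates hyperimaginaries.
\end{corollary}
\begin{proof}
By Corollary \ref{cor:class}, $m=\arch(\cD)$ is finite. Then $mr$ is idempotent for each $r\in\cD$. Any idempotent $\eta\in\cD^*$ satisfies $\eta=m\eta=\inf\{mr:\eta\leq r\in\cD\}$, so (I) holds.

Suppose $\eta\leq\beta_1,\ldots,\beta_m$ in $\cD^*$. If $\beta_i\leq r_i\in\cD$ for each $i$, then $\eta+\sum_i\beta_i\leq\min_ir_i+\sum_ir_i=\sum_ir_i$. Taking infima, $\eta+\sum_i\beta_i=\sum_i\beta_i$. We obtain (II) by applying this to $m$ terms from a level of the subdivision with at least $m$ nodes.
\end{proof}

\section{Examples}\label{sec:ex}

In this section, $\cR=(\R^{\geq0},+,\leq,0)$ and $F=S\seq\Q^{\geq0}$. We verify the four-values condition using Proposition \ref{prop:assoc}. Since addition distributes over unions, associativity only needs to be checked on principal segments. A segment is \emph{nonzero} if it differs from $[0]$.

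The rational Urysohn space has alternation depth $0$, by Corollary \ref{cor:monoid}$(a)$. The next two examples realize the remaining depths. With Corollary \ref{cor:monoid}$(b)$, they complete the proof of Theorem \ref{thmB}.

\begin{example}
Let $S=\{0,4,8\}\cup(\Q\cap[1,2))$ and $I=S\cap[0,2)$. A sum of two or more nonzero segments is $I$ if all summands are contained in $I$. It is $[4]$ if one summand is $[4]$ and the others are contained in $I$. In all other cases it is $S$. So addition is associative, and $\Sigma_1=\Sigma_0\cup\{I\}$.

For nonzero $J\seq K$, the segment $K\dm J$ is one of $[0]$, $I$, $[4]$, and $S$. Moreover, $[4]\dm[4]=I$. Hence $\Pi_1=\Sigma_1\neq\Sigma_0$. So $T$ is model complete but does not eliminate quantifiers.
\end{example}

\begin{example}
Fix $1\leq n\leq\infty$. We build a sum-complete set of alternation depth $n+1$, where $\infty+1=\infty$. Let $\Omega$ be the set of integers $i$ with $1\leq i\leq n$, and let $p_i=2+2^{-i}$ for $i\geq0$. Define
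\begin{gather*}
C=\{p_i\pm2^{-i}3^{-m}:i\in\Omega,~m\geq2\},\qquad B=\{4,6\}\cup\{p_{i-1}+p_i:i\in\Omega\},\\
S=\{0,3\}\cup C\cup B.
\end{gather*}
Then $C\seq(2,3)$ contains no dyadic rational, and $B\seq[4,6]$ is a closed set of dyadic rationals. The limits of strictly increasing sequences from $S$ are exactly the $p_i$ with $i\in\Omega$. So the nonprincipal segments are the sets $G_i=S\cap[0,p_i)$, for $i\in\Omega$. Let $G_0=[3]$, so that $\sup G_i=p_i$ in all cases.

A sum of two nonzero segments contains $4$, and is therefore principal. A sum of three nonzero segments is $S$. Hence addition is associative, $S$ is sum-complete, and $\Sigma_{k+1}=\Sigma_k\cup\Pi_k$ for all $k$.

\medskip
\noindent\textit{Claim}: Fix $j\in\Omega$. If $J$ is nonzero and $K\dm J=G_j$, then $J=G_i$ for some $i$ with $|i-j|=1$. Conversely, $G_j=K\dm G_{j-1}$ for some principal $K$.

\noindent\textit{Proof}: Suppose $K\neq S$ and $J$ is nonzero. Let $\tau=\inf(S\setminus K)$ and $\rho=\sup J>2$. Then $K\dm J$ contains every element of $S$ below $\tau-\rho$, and none above $\tau-\rho$. The point $p_j$ is not in $S$, and is a limit of $S$ from both sides. So $K\dm J=G_j$ if and only if $\tau-\rho=p_j$.

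In that case $\tau>4$, so $\tau\in B$. Then $\rho=\tau-p_j$ is a dyadic rational in $(2,4)$, which forces $J=G_i$ for some $i\in\Omega\cup\{0\}$. Now $4+2^{-i}+2^{-j}\in B$ and $j\geq1$, so $|i-j|=1$. For the converse, take $K=S\cap[0,p_{j-1}+p_j)$, which is principal because it contains $4$.\hfill$\dashv$

\medskip
By the claim and induction on $k$,
\[
\Pi_k=\Sigma_{k+1}=\Sigma_0\cup\{G_j:j\in\Omega,~j\leq k\}.
\]
So $T$ does not eliminate quantifiers and, for $k\geq1$, we have $\Sigma_k=\Pi_k$ if and only if $k>n$. By Corollary \ref{cor:depth}$(b)$, the alternation depth is $n+1$.
\end{example}

Our last example completes the proof of Theorem \ref{thmC}.

\begin{example}
For $X\seq\{1,2,\ldots\}$, let $v(X)=\sum_{k\in X}4^{-k}$. Let $S$ consist of the numbers $v(X)$ with $X$ eventually periodic, and write $[X]$ for $[v(X)]$.

If $X$ and $Y$ are disjoint, then $[X]+[Y]=[X\cup Y]$. Otherwise, let $k=\min(X\cap Y)$, $Z=X\cup Y\cup[k,\infty)$, and $c=v((X\cup Y)\cap[1,k))$. Then
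\[
v(Z)=c+\tfrac43\cdot4^{-k}<v(X)+v(Y)\leq c+\tfrac83\cdot4^{-k},
\]
while every element of $S$ above $v(Z)$ is at least $c+4\cdot4^{-k}$. So $[X]+[Y]=[Z]$. It follows that a sum of three principal segments, in either bracketing, is obtained by taking the union of the three sets and adding all integers from the first one (if any) that lies in two of them. Thus addition is associative.

For nonempty $X$, we have $2[X]=[\{k:k\geq\min X\}]$, which is idempotent. Taking unions, $2J$ is idempotent for every segment $J$. Any idempotent $\eta\in\cD^*$ satisfies $\eta=2\eta=\inf\{2r:\eta\leq r\in\cD\}$, and so (I) holds.

Let $X_\emptyset$ be the set of even positive integers. Given an infinite arithmetic progression $X_\sigma$, split it into two progressions $X_{\sigma0}$ and $X_{\sigma1}$ by taking alternate terms. Then $\alpha_\sigma=[X_\sigma]$ defines a subdivision in $\cD$. Since $X_\sigma$ meets $X_\emptyset$, and $X_\emptyset$ is not cofinite, $\alpha_\emptyset+\alpha_\sigma>\alpha_\emptyset$ for every $\sigma$. By \eqref{eq:inf} and \eqref{eq:att},
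\[
\alpha_\emptyset+\inf_\sigma\alpha_\sigma=\inf_\sigma(\alpha_\emptyset+\alpha_\sigma)>\alpha_\emptyset,
\]
with infima taken in $\cD^*$. So (II) fails.

Therefore the Urysohn space over $S$ eliminates finitary hyperimaginaries, but not all hyperimaginaries. By Theorem \ref{thm:transfer}, the same is true of $\cU_\cD$. Hence condition (I) is not sufficient for elimination of hyperimaginaries, even among Urysohn monoids.
\end{example}

\begin{thebibliography}{10}

\bibitem{Ad}
H.~Adler, \emph{Strict orders prohibit elimination of hyperimaginaries}, lecture slides, Leeds, 2008.

\bibitem{BPW}
S.~Buechler, A.~Pillay, and F.~O. Wagner, \emph{Supersimple theories}, J. Amer. Math. Soc. \textbf{14} (2001), 109--124.

\bibitem{Ca}
E.~Casanovas, \emph{Simple theories and hyperimaginaries}, Lecture Notes in Logic, vol.~39, Cambridge University Press, 2011.

\bibitem{CaWa}
E.~Casanovas and F.~O. Wagner, \emph{The free roots of the complete graph}, Proc. Amer. Math. Soc. \textbf{132} (2004), 1543--1548.

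\bibitem{Co1}
G.~Conant, \emph{Distance structures for generalized metric spaces}, Ann. Pure Appl. Logic \textbf{168} (2017); arXiv:1502.05002.

\bibitem{Co2}
G.~Conant, \emph{Neostability in countable homogeneous metric spaces}, Ann. Pure Appl. Logic \textbf{168} (2017); arXiv:1504.02427.

\bibitem{DLPS}
C.~Delhomm\'e, C.~Laflamme, M.~Pouzet, and N.~Sauer, \emph{Divisibility of countable metric spaces}, European J. Combin. \textbf{28} (2007), 1746--1769.

\bibitem{Kh}
K.~Khanaki, \emph{Directed distance monoids: definable cuts, quantifier elimination, and the strict order property}, preprint, December 2026; arXiv:2612.41796.

\bibitem{Sa}
N.~W. Sauer, \emph{Oscillation of Urysohn type spaces}, Asymptotic geometric analysis, Fields Inst. Commun., vol.~68, Springer, 2013, pp.~247--270.

\bibitem{Us}
V.~V. Uspenskij, \emph{On subgroups of minimal topological groups}, Topology Appl. \textbf{155} (2008), 1580--1606; arXiv:math/0004119.

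\end{thebibliography}

\end{document}
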